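\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Commutative-by-cocommutative Hopf algebras]{The primitive spectrum of a commutative-by-cocommutative Hopf algebra}
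\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05, 16D60; Secondary 16S40, 17B35, 17B63.}

\begin{abstract}
Let $H$ be an affine noetherian Hopf algebra of finite Gelfand-Kirillov dimension which has a commutative normal Hopf subalgebra with cocommutative quotient. We prove that $H$ satisfies the Dixmier-Moeglin Equivalence, and we parametrise its primitive ideals when the quotient is an enveloping algebra. The same method proves the Poisson Dixmier-Moeglin Equivalence for every affine Poisson Hopf algebra, answering a question of Launois and Le\'on S\'anchez. We also answer two questions of Brown and Stafford on the Drinfeld double of the Jordan plane.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf 1.1.} We work over an algebraically closed field $k$ of characteristic zero. A noetherian algebra satisfies the \emph{Dixmier-Moeglin Equivalence} (DME) if its primitive, rational and locally closed prime ideals coincide. Brown and Stafford \cite{BS} found the primitive ideals of the Drinfeld double $\cD$ of the Jordan plane by explicit localisations, and deduced the DME for $\cD$. This led them to the following conjecture, which they stated over $\mathbb{C}$.

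\begin{conjecture}[{\cite[Conjecture~5.5]{BS}}]\label{conj}
For an affine noetherian pointed Hopf algebra $H$, the following are equivalent:
(1) $\GKdim H<\infty$; (2) $H$ satisfies the DME; (3) the group $G(H)$ of grouplikes is nilpotent-by-finite.
\end{conjecture}

Bell and Leung \cite[Conjecture~1.3]{BL} had already conjectured $(1)\Rightarrow(2)$ without the pointed hypothesis.

The algebra $\cD$ is an extension of $U(\mathfrak{sl}_2)$ by a commutative Hopf algebra, and we show that this feature alone accounts for its behaviour. Call $H$ \emph{commutative-by-cocommutative} if it has a commutative normal Hopf subalgebra $A$ such that $L:=H/A^+H$ is cocommutative. We take $H$ to be faithfully flat over $A$ on both sides, as is automatic by \cite[Proposition~3.12]{AG}. By the Cartier-Gabriel-Kostant theorem,
\[ L=U(\g)\# k\Gamma \]
for a Lie algebra $\g$ and a group $\Gamma$. When $A$ is affine we write $A=\cO(K)$, with $K$ a possibly disconnected affine algebraic group. The adjoint action makes $\g$ act on $K$ by vector fields. Besides $\cD$, the class contains all cocommutative Hopf algebras and all bicrossed products of a commutative and a cocommutative Hopf algebra.

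\medskip

\noindent{\bf 1.2. Results.} Our main theorem is the Bell-Leung conjecture for this class.

\begin{theorem}\label{main1}
Every affine noetherian commutative-by-cocommutative Hopf algebra of finite Gelfand-Kirillov dimension satisfies the DME.
\end{theorem}

When $\Gamma$ is trivial, the proof reduces the primitive spectrum to those of enveloping algebras. This generalises the parametrisation in \cite[Theorem~1.1]{BS}.

\begin{theorem}\label{main2}
Suppose that $A=\cO(K)$ is affine and $L=U(\g)$ with $\dim\g<\infty$. Let $\mathcal{X}$ be the set of $\g$-stable irreducible closed subvarieties $X\subseteq K$ with $k(X)^{\g}=k$. For each $X\in\mathcal{X}$ there are a finite dimensional Lie algebra $\mathfrak{h}_X$, a central element $0\neq c\in\mathfrak{h}_X$, and an affine algebraic group $G_X$ acting on $\mathfrak{h}_X$ and fixing $c$, with the following properties. Put $E_X:=U(\mathfrak{h}_X)/\langle c-1\rangle$.
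\begin{enumerate}
\item[(i)] Over an algebraic closure of $k(X)$, the Lie algebra $\mathfrak{h}_X/kc$ becomes isomorphic to the generic isotropy algebra $\ker(k(X)\otimes\g\to\Der k(X))$.
\item[(ii)] The primes $P$ of $H$ with $P\cap A=I(X)$ are in order-preserving bijection with the $G_X$-prime ideals of $E_X$.
\item[(iii)] These bijections induce a bijection
\[ \Prim H\;\longleftrightarrow\;\bigsqcup_{X\in\mathcal{X}}\Prim(E_X)/G_X. \]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main3}
Conjecture~\ref{conj} holds for every pointed commutative-by-cocommutative Hopf algebra with $A$ affine, $\dim\g<\infty$ and $\Gamma$ polycyclic-by-finite.
\end{theorem}

The Poisson analogue of the Bell-Leung conjecture holds with no extra hypothesis.

\begin{theorem}\label{main4}
Every affine Poisson Hopf algebra satisfies the Poisson DME. That is, its Poisson primitive, Poisson rational and Poisson locally closed primes coincide.
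\end{theorem}

Finally, let $P_0$ be the primitive ideal of $\cD$ lying over the singular point of the centre. The global dimension of $\cD/P_0$, and whether it is birational to a Weyl algebra, were left open in \cite[\S\S4.3--4.4]{BS}.

\begin{theorem}\label{main5}
$\cD/P_0$ is the ring of differential operators on $k[u,x,(ux+2)^{-1}]$. It is therefore an Ore localisation of the Weyl algebra $A_2(k)$, and it has global dimension $2$.
\end{theorem}

Theorem~\ref{main4} is proved in \S\ref{poisson}, and Theorems~\ref{main1}, \ref{main2} and~\ref{main3} in \S\S\ref{dme}, \ref{shape} and~\ref{pointed}. Section~\ref{jordan} contains the proof of Theorem~\ref{main5} and a correction to the list of non-primitive primes in \cite{BS}.

\medskip

\noindent{\bf 1.3. Earlier work.} The case $A=k$ of Theorem~\ref{main1} is due to Bell and Leung \cite{BL}. The case $A=k$ of Theorem~\ref{main3} is due to Bell, Brown and Stafford \cite{BBS}, who impose the same hypotheses on $\g$ and $\Gamma$. These hypotheses set aside the open problems of deciding which enveloping algebras and group algebras are noetherian. Bell, Le\'on S\'anchez and Moosa \cite{BLM} proved the DME for one-step Hopf Ore extensions of commutative Hopf algebras. Launois and Le\'on S\'anchez \cite{LL} proved Theorem~\ref{main4} for commutative groups $K$ and asked about the general case. Without a Hopf structure, both the DME and its Poisson version can fail in dimension $4$ \cite{BLLM}.

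We do not prove Conjecture~\ref{conj} or the Bell-Leung conjecture in full. In particular, we do not settle the case of an arbitrary connected Hopf algebra.

\medskip

\noindent{\bf 1.4. Methods.} We pass from $k$ to $H$ through a chain of extensions, each controlled by an algebraic group or by a nilpotent group. The use of such chains is suggested by the compound isotrivial $D$-varieties of \cite{BLM,LL}. Our first step, a map from $K$ to a Grassmannian, is modelled on Drinfeld's description of Poisson homogeneous spaces \cite{Dr}. The later steps use Picard-Vessiot theory in Tannakian form, together with results of Moeglin, Rentschler, Vonessen and Lorenz on algebraic group actions. Lemmas~\ref{nilpotent}, \ref{finite} and~\ref{control} adapt known arguments of Zalesskii \cite{Za}, Letzter \cite{Le} and Passman \cite{Pa}, respectively.

\medskip

\noindent{\bf Notation.} We write $Q(R)$ for the Goldie quotient ring of $R$ and $Z(R)$ for its centre. The ideal of a closed subvariety $X$ is $I(X)$. The character group and identity component of an algebraic group $K$ are $X^*(K)$ and $K^\circ$. We use Sweedler notation $\Delta(h)=h_1\otimes h_2$.

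\section{Preliminaries}

\subsection{Definitions and notation}

Let $\Omega$ be a set of operators, each labelled as a derivation or as an automorphism. An \emph{$\Omega$-algebra} is a $k$-algebra $R$ on which they act accordingly. An \emph{$\Omega$-ideal} is an ideal which is stable under the derivations and mapped onto itself by the automorphisms. We say that $R\neq0$ is \emph{$\Omega$-prime} if every product of two nonzero $\Omega$-ideals is nonzero. An $\Omega$-prime algebra $R$ is
\begin{itemize}
\item \emph{$\Omega$-rational} if every $\Omega$-equivariant bimodule map from a nonzero $\Omega$-ideal to $R$ is multiplication by a scalar;
\item \emph{$\Omega$-isolated} if it has a nonzero $\Omega$-ideal $J$, called a \emph{witness}, such that every nonzero $\Omega$-ideal contains a power of $J$.
\end{itemize}
These adjectives apply to an $\Omega$-ideal $I$ when they apply to $R/I$. We omit $\Omega$ when it is empty.

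Let $R$ be noetherian. Every $\Omega$-ideal contains a product of $\Omega$-primes which contain it. So an $\Omega$-prime $R$ is $\Omega$-isolated if and only if its nonzero $\Omega$-primes have nonzero intersection. In particular, a prime ideal is isolated exactly when it is locally closed.

The extended centroid of a semiprime noetherian ring is the centre of its Goldie quotient ring. Hence ``rational'' has its usual meaning, and for a group $G$ the term ``$G$-rational'' has the meaning of \cite{Lo1,Lo2}. A commutative domain $R$ is $\Omega$-rational if and only if $\Frac(R)^\Omega=k$.

In a commutative noetherian $k$-algebra, a derivation which preserves an ideal also preserves its radical and its minimal primes. We use this without comment.

\subsection{Initial results}

We quote the following facts.

\begin{theorem}\label{quoted}
Let $E$ be a factor of the enveloping algebra of a finite dimensional Lie algebra, and let an affine algebraic group $G$ act rationally on $E$ by automorphisms.
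\begin{enumerate}
\item[(i)] \cite{Moe,IS} $E$ satisfies the DME.
\item[(ii)] \cite[Theorem~1]{Lo1} The map $\mathfrak{q}\mapsto\bigcap_{g\in G}g(\mathfrak{q})$ induces a bijection from the $G$-orbits of rational ideals to the $G$-rational ideals.
\item[(iii)] \cite[Theorem~1]{Lo2} A rational ideal $\mathfrak{q}$ is locally closed if and only if $\bigcap_{g\in G}g(\mathfrak{q})$ is $G$-isolated.
\end{enumerate}
Consequently every $G$-rational ideal of $E$ is $G$-isolated.\qed
\end{theorem}

Now let $H$ be commutative-by-cocommutative, with projection $\pi:H\to L$, and suppose that $\g$ has a finite basis $\xi_1,\dots,\xi_n$. Put $\lambda=(\pi\otimes\id)\Delta$ and $\rho=(\id\otimes\pi)\Delta$. For $\gamma\in\Gamma$ define
\[ A_\gamma:=\lambda^{-1}(\gamma\otimes H),\qquad \cL:=\lambda^{-1}((k+\g)\otimes H),\qquad H_e:=\lambda^{-1}(U(\g)\otimes H). \]
Since $A$ is commutative, the adjoint action of $H$ on $A$ factors through $L$. Thus
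\begin{equation}\label{commute}
ha=(\pi(h_1)\cdot a)\,h_2\qquad(h\in H,\ a\in A).
\end{equation}

\begin{lemma}\label{structure}
\begin{enumerate}
\item[(i)] $A$ is the algebra of coinvariants for both $\lambda$ and $\rho$. Each $A_\gamma$ is an invertible $A$-bimodule, $A_\gamma A_{\gamma'}=A_{\gamma\gamma'}$, and $H=\bigoplus_\gamma H_eA_\gamma$.
\item[(ii)] There are $x_i\in H$ with $\lambda(x_i)=\xi_i\otimes1+1\otimes x_i$. The ordered monomials in the $x_i$ form an $A$-basis of $H_e$, and $\cL=A+\sum_iAx_i$.
\item[(iii)] For $a\in A$ and $h\in A_\gamma$ we have $[x_i,a]=\xi_i\cdot a$ and $ha=(\gamma\cdot a)h$. Also $[\cL,\cL]\subseteq\cL$ and $A_\gamma\cL A_{\gamma^{-1}}=\cL$.
\item[(iv)] If $A$ is affine and $\Gamma$ is polycyclic-by-finite, then $H$ is affine noetherian and $\GKdim H_e<\infty$. Moreover locally closed primes of $H$ are primitive, and primitive ideals are rational.
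\end{enumerate}
\end{lemma}

\begin{proof}
(i), (ii) Faithful flatness gives the statement on coinvariants \cite[3.4.3]{Mo1}. It also shows that the Galois map $H\otimes_AH\to L\otimes H$ is bijective and that $H$ is an injective $L$-comodule \cite[Theorem~I]{Sch}.

Taking the $\gamma$-part of the Galois map gives $A_\gamma\otimes_AH\cong H$. So the multiplication $A_\gamma\otimes_AA_{\gamma'}\to A_{\gamma\gamma'}$ becomes bijective after applying $-\otimes_AH$, and is therefore bijective. The decomposition $L=\bigoplus U(\g)\gamma$ grades $H$ by $\Gamma$, and the component of degree $\gamma$ is then $H_eA_\gamma$.

By injectivity, $k\to H$ extends to a comodule map $L\to H$. Let $x_i$ be the image of $\xi_i$. Sending ordered monomials in the $\xi_i$ to those in the $x_i$ defines a unital comodule map $U(\g)\to H_e$. It is convolution invertible because $U(\g)$ is connected. The remaining claims follow from \cite[Theorem~7.2.2]{Mo1}.

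(iii) The first two formulas are cases of \eqref{commute}. The others follow by applying $\lambda$.

(iv) Give the generators of $A$ degree $1$ and the $x_i$ a large degree. By (iii), this filters $H_e$ with affine commutative associated graded ring. So $\GKdim H_e<\infty$.

The $\gamma$ for which $A_\gamma$ is free, that is, generated by a unit, form a subgroup of $\Gamma$. If $A_\gamma\cong A_{\gamma'}$ as left modules, then $A_{\gamma^{-1}\gamma'}$ is free. The Picard group of $K$ is finite \cite{FI}, so this subgroup has finite index. Hence $H$ is a finite module over an iterated skew Laurent extension of $H_e$. So $H$ is a constructible algebra, and is affine, noetherian and satisfies the Nullstellensatz \cite[9.4.12, 9.4.21]{MR}. The last assertion is now \cite[Lemma~II.7.15]{BG}.
\end{proof}

\section{Ring-theoretic preparations}

\subsection{Key lemma}

The following lemma is used both inside $A$ and for the isotropy algebras.

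\begin{lemma}\label{key}
Let $C$ be an $\Omega$-algebra with a central $\Omega$-stable subfield $F$ such that $F^\Omega=k$. Suppose that $C$ is generated over $F$ by a finite dimensional $\Omega$-stable $F$-subspace $\cK$ with $[\cK,\cK]\subseteq\cK$.

Then there are $E$ and $G$ as in Theorem~\ref{quoted}, and a bijection between the $\Omega$-ideals of $C$ and the $G$-ideals of $E$. It preserves inclusions and products, and matches $\Omega$-rational ideals with $G$-rational ideals. In particular, every $\Omega$-rational ideal of $C$ is $\Omega$-isolated.
\end{lemma}

\begin{proof}
Consider finite dimensional $F$-spaces with an additive action of $\Omega$, in which each derivation $\delta$ satisfies $\delta(fm)=\delta(f)m+f\delta(m)$ and each automorphism acts bijectively and semilinearly. No relations between the operators are imposed. Under $\otimes_F$ these spaces form a rigid abelian symmetric tensor category, whose unit object has endomorphism ring $F^\Omega=k$. Forgetting $\Omega$ is a fibre functor over $F$.

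Let $\mathcal{T}$ be the Tannakian subcategory generated by $\cK$. A finitely generated Tannakian category has a fibre functor over a finite extension of its base field \cite[Corollaire~6.20]{De}. Since $k$ is algebraically closed, we obtain a symmetric tensor equivalence $\Phi:\mathcal{T}\to\operatorname{Rep}G$ for an affine algebraic group $G$. It extends to an equivalence between unions of objects of $\mathcal{T}$ and rational $G$-modules.

Now $C$ is a factor of the tensor algebra of $\cK$, so it is an algebra in this larger category. Put $E=\Phi(C)$. As $\Phi$ is symmetric, $E$ is generated by the finite dimensional Lie subalgebra $\Phi(\cK)$. Ideals of $C$ are $F$-subspaces, and bimodule maps are $F$-linear. So $\Omega$-ideals, their products and the equivariant bimodule maps between their subquotients are all defined within the category, and $\Phi$ preserves them. The last assertion follows from Theorem~\ref{quoted}.
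\end{proof}

\begin{corollary}\label{linear}
Let $R\subseteq R'$ be commutative noetherian $\Omega$-domains such that $\Frac(R')^\Omega=k$. Suppose that $R'$ is generated as an $R$-algebra by an $\Omega$-stable finitely generated $R$-submodule. If $R$ is $\Omega$-isolated, then so is $R'$.
\end{corollary}

\begin{proof}
Let $J$ be a witness for $R$ and put $F=\Frac R$. By Lemma~\ref{key}, $FR'$ has a witness. Let $J'\neq0$ be its intersection with $R'$.

If $I$ is a nonzero $\Omega$-ideal of $R'$, then $J'^{\,n}\subseteq FI$ for some $n$. Since $J'^{\,n}$ is finitely generated, the $\Omega$-ideal $\{r\in R: rJ'^{\,n}\subseteq I\}$ of $R$ is nonzero. It therefore contains a power of $J$. So $JJ'$ is a witness for $R'$.
\end{proof}

\subsection{Normalising extensions}

In this subsection $S$ is a prime algebra and $R$ is a subalgebra.

\begin{lemma}\label{normal}
Suppose that $S$ is generated by $R$, a set of elements $x$ with $[x,R]\subseteq R$, and a group of units normalising $R$. Let $\Omega$ consist of the corresponding inner derivations and inner automorphisms, and let $J$ be a nonzero $\Omega$-ideal of $R$.
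\begin{enumerate}
\item[(i)] $JS=SJ$. Hence $J$ has zero left and right annihilator in $S$, and $R$ is $\Omega$-prime.
\item[(ii)] If $S$ is rational, then every $\Omega$-equivariant $R$-bimodule map $\theta:J\to S$ is multiplication by a scalar. In particular, $R$ is $\Omega$-rational.
\item[(iii)] If $R$ is $\Omega$-isolated and every nonzero ideal of $S$ meets $R$ nontrivially, then $S$ is isolated.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both $JS$ and $SJ$ are stable under multiplication by the generators on either side.

(ii) Define $\widetilde\theta:JS\to S$ by $\sum a_is_i\mapsto\sum\theta(a_i)s_i$. If $\sum a_is_i=0$ and $b\in J$, then
\[ b\sum\theta(a_i)s_i=\theta(b)\sum a_is_i=0. \]
So $\widetilde\theta$ is well defined by (i). It is right $S$-linear and left $R$-linear. Equivariance and the identities $xas=[x,a]s+axs$ and $uas=(uau^{-1})us$ show that it is left $S$-linear. Hence it is a scalar.

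(iii) If $J$ is a witness for $R$, then $JS$ is a witness for $S$, because $(JS)^n=J^nS$.
\end{proof}

\begin{lemma}\label{nilpotent}
Let $S$ be rational, and generated by $R$ and a group $\cU$ of units normalising $R$. Suppose that $\cU$ has a normal subgroup $\cU_0\subseteq R$ with $\cU/\cU_0$ finitely generated nilpotent. Then every nonzero ideal $I$ of $S$ meets $R$ nontrivially.
\end{lemma}

\begin{proof}
Choose normal subgroups $\cU_0\subseteq\dots\subseteq\cU_m=\cU$ with $\cU_{i+1}/\cU_i$ cyclic and central in $\cU/\cU_i$. Let $R_i$ be the subalgebra generated by $R$ and $\cU_i$. It suffices to show that $I\cap R_{i+1}\neq0$ implies $I\cap R_i\neq0$.

Let $t$ generate $\cU_{i+1}$ modulo $\cU_i$. Put $V_n=\sum_{j=0}^nR_it^j$ and $V_{-1}=0$. Both $V_n$ and $V_{n-1}t$ are $R_i$-bimodules stable under conjugation by $\cU$, and $V_n=R_i+V_{n-1}t$. Choose $n\geq0$ minimal with $M:=I\cap V_n\neq0$. Then $M\cap V_{n-1}t=0$, so $M$ embeds in
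\[ V_n/V_{n-1}t\cong R_i/J_0,\qquad J_0:=R_i\cap V_{n-1}t. \]
Thus $J_0M=0$, and so $J_0=0$ by Lemma~\ref{normal}(i). Hence there is an equivariant bimodule isomorphism from a nonzero $\cU$-ideal of $R_i$ onto $M$. By Lemma~\ref{normal}(ii) it is a scalar, so $M\subseteq R_i$.
\end{proof}

\begin{lemma}\label{finite}
Let $S$ be rational, and generated by a noetherian subalgebra $R$ and a group $\cU$ of units normalising $R$. Suppose that $\cU\cap R^\times$ has finite index in $\cU$. Then the minimal primes of $R$ are rational. If they are all isolated, then $S$ is isolated.
\end{lemma}

\begin{proof}
The ring $S$ is a finite $R$-module on each side, so it is noetherian. The ring $R$ is $\cU$-prime, hence semiprime.

Let $M$ be the set of $s\in S$ with $cs=0$ for some regular $c\in R$. By the Ore condition in $R$ and invariance under $\cU$, it is an ideal of $S$. Being finitely generated as a right ideal, it is killed by a single $c$. As $S$ is prime, $M=0$. So regular elements of $R$ are regular in $S$, and $Q(R)\subseteq Q(S)$.

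The left $Q(R)$-module $Q(R)S$ has finite length. Right multiplication by a regular element $d\in S$ is injective on it, hence bijective. So $Sd$ contains a regular element of $R$. Therefore every nonzero ideal of $S$ contains a regular element of $R$.

The group $\cU$ acts on $Z(Q(R))$ through a finite group, and the invariants lie in $Z(Q(S))=k$. So each field factor of $Z(Q(R))$ equals $k$, which proves the first claim.

Suppose that the minimal primes of $R$ are isolated. Then the intersection $J$ of all non-minimal primes of $R$ is a nonzero $\cU$-ideal. If $I$ is a nonzero ideal of $S$, every prime of $R$ containing $I\cap R$ is non-minimal. So $I$ contains a power of $J$, and $JS$ is a witness for $S$.
\end{proof}

\subsection{Differential operators over a field}

\begin{lemma}\label{control}
Let $T_0$ be an algebra containing a field $F\supseteq k$. Suppose that $T_0$ is generated by a finite dimensional left $F$-subspace $\cL_F\supseteq F$ with $[\cL_F,\cL_F]\subseteq\cL_F$ and $[\cL_F,F]\subseteq F$. Let $\cK$ be the centraliser of $F$ in $\cL_F$, and let $C$ be the subalgebra generated by $\cK$.

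Then $I\mapsto I\cap C$ and $J\mapsto JT_0$ are inverse, product-preserving bijections between the ideals of $T_0$ and the $\ad(\cL_F)$-stable ideals of $C$.
\end{lemma}

\begin{proof}
We have $[\cL_F,\cK]\subseteq\cK$, and $\cL_F/\cK$ embeds $F$-linearly in $\Der_kF$. So we can choose a basis $\partial_1,\dots,\partial_r$ of $\cL_F$ modulo $\cK$, and elements $f_1,\dots,f_r\in F$, with $[\partial_i,f_j]=\delta_{ij}$. Each $[\partial_i,\partial_j]$ commutes with all the $f_l$, so it lies in $\cK$. Hence $T_0=\sum_\alpha C\partial^\alpha$, where $\alpha$ runs over multi-indices.

For $c\in C$ we have $[c\,\partial^\alpha,f_j]=\alpha_j\,c\,\partial^{\alpha-e_j}$. Suppose that $\sum_{|\alpha|\leq N}c_\alpha\partial^\alpha$ lies in an ideal $I$. Taking $N$ such commutators gives $\alpha!\,c_\alpha\in I$ for $|\alpha|=N$. By descending induction, every $c_\alpha$ lies in $I$. Thus $I=(I\cap C)T_0$, and taking $I=0$ shows that $T_0=\bigoplus_\alpha C\partial^\alpha$. Finally, if $J$ is a stable ideal of $C$, then $T_0J=JT_0=\bigoplus_\alpha J\partial^\alpha$. The lemma follows.
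\end{proof}

\begin{proposition}\label{generic}
Let $T$ be a prime rational algebra generated by
\begin{itemize}
\item a subalgebra $F$ which is a finite product of fields;
\item a finitely generated left $F$-submodule $\cL_F\supseteq F$ with $[\cL_F,\cL_F]\subseteq\cL_F$ and $[\cL_F,F]\subseteq F$;
\item a group of units $\cU\supseteq F^\times$ normalising $F$ and $\cL_F$, with $\cU/F^\times$ finitely generated and nilpotent-by-finite.
\end{itemize}
Then $T$ is isolated.
\end{proposition}

\begin{proof}
Let $T_0$ be the subalgebra generated by $\cL_F$. Choose a normal subgroup $\cU'\supseteq F^\times$ of finite index in $\cU$ which fixes the idempotents of $F$ and has $\cU'/F^\times$ nilpotent. The algebra $T'$ generated by $T_0$ and $\cU'$ is noetherian \cite[1.6.14, 1.5.12]{MR}. The idempotents of $F$ are central in $T'$, so the image of $F$ in any prime factor of $T'$ is a field. By Lemma~\ref{finite}, we may therefore assume that $F$ is a field and that $\cU/F^\times$ is nilpotent.

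Define $\cK$ and $C$ as in Lemma~\ref{control}. By Lemmas~\ref{nilpotent} and~\ref{control}, every nonzero ideal of $T$ meets $C$ nontrivially. Let $\Omega$ consist of $\ad(\cL_F)$ and the conjugations by $\cU$. These operators preserve $F$, $\cK$ and $C$. The elements of $F^\Omega$ are central in $T$, so $F^\Omega=k$. Now $C$ is $\Omega$-rational by Lemma~\ref{normal}(ii), and so it is $\Omega$-isolated by Lemma~\ref{key}. Lemma~\ref{normal}(iii) completes the proof.
\end{proof}

\section{Invariant subvarieties of algebraic groups}

\subsection{The commutative theorem}

Let $\kk$ denote the Lie algebra of right-invariant vector fields on an affine algebraic group $K$. When $K$ is connected, call an automorphism of $K$ \emph{quasi-unipotent} if all its eigenvalues on $X^*(Z(K))\otimes\mathbb{C}$ are roots of unity.

\begin{theorem}\label{commutative}
Let $K$ be connected, and let $\dd\supseteq\kk$ be a finite dimensional Lie algebra of vector fields on $K$. Let $\Omega$ consist of a subset of $\dd$ and a group $\Gamma_1$ of automorphisms of the variety $K$ normalising $\dd$. Suppose that each element of $\Gamma_1$ has the form $y\mapsto c\,\alpha(y)$, with $c\in K$ and $\alpha$ a quasi-unipotent group automorphism.

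If $X\subseteq K$ is an $\Omega$-stable irreducible closed subvariety with $k(X)^\Omega=k$, then $\cO(X)$ is $\Omega$-isolated.
\end{theorem}

\begin{proof}
The group $K$ acts rationally on vector fields by left translation, with differential $\pm\ad|_{\kk}$. Since $K$ is connected, $\dd$ is stable, and we obtain a representation $\tau:K\to GL(\dd)$. The linear parts $\alpha$ form a group $\Gamma'$, which therefore also normalises $\dd$.

We construct affine $\Omega$-subalgebras
\[ B\subseteq B_0\subseteq B_1\subseteq\dots\subseteq B_s=\cO(K). \]
The image $\overline B$ of $B$ in $\cO(X)$ will be $\Omega$-isolated, and each later term will be generated over its predecessor by an $\Omega$-stable finitely generated module. Applying Corollary~\ref{linear} to the images in $\cO(X)$ then proves the theorem.

\smallskip
\noindent\emph{Step 1: the algebra $B$.} Let $\eta_1,\dots,\eta_d$ be a basis of $\kk$. It is an $\cO(K)$-basis of all vector fields, so each $\xi\in\dd$ can be written
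\begin{equation}\label{frame}
\xi=\sum_jm_j(\xi)\,\eta_j,\qquad m_j(\xi)\in\cO(K).
\end{equation}
Let $B$ be the subalgebra generated by all the $m_j(\xi)$. Bracketing the expansion of $\xi'\in\dd$ with $\xi$ gives
\begin{equation}\label{riccati}
\xi\big(m_j(\xi')\big)=m_j([\xi,\xi'])-\sum_lm_l(\xi')\,m_j([\xi,\eta_l]).
\end{equation}
So $B$ is $\dd$-stable.

For $y\in K$, the space $\dd_y:=\{\xi\in\dd:\xi(y)=0\}$ is a complement to $\kk$. The complements to $\kk$ form an affine open subset $Y$ of a Grassmannian of $\dd$, with the entries of the projection onto $\kk$ as coordinates. Thus $B=\psi^*\cO(Y)$, where $\psi(y)=\dd_y$.

In these coordinates, the right side of \eqref{riccati} is the vector field induced on the Grassmannian by $\ad\xi\in\mathfrak{gl}(\dd)$, up to a sign convention. Also $\Gamma_1$ normalises $\kk$, and $\dd_{\gamma(y)}=\gamma_*\dd_y$ for $\gamma\in\Gamma_1$. Hence $\psi$ is $\Omega$-equivariant and $B$ is $\Omega$-stable.

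Let $G$ be the smallest closed subgroup of $GL(\dd)$ which contains the image of $\Gamma_1$ and whose Lie algebra contains $\ad\xi$ for all $\xi\in\Omega\cap\dd$. In characteristic zero, the Lie algebra of the stabiliser of a closed subvariety consists of all elements tangent to that subvariety. So a closed subvariety of the Grassmannian is $\Omega$-stable if and only if it is $G$-stable.

In particular the closure $X'$ of $\psi(X)$ is $G$-stable, and $k(X')^G\subseteq k(X)^\Omega=k$. By Rosenlicht's theorem, $G$ has a dense open orbit $O$ in $X'$. Now $\overline B=\cO(X'\cap Y)$. The zero set of a nonzero $\Omega$-ideal of $\overline B$ has a $G$-stable closure, properly contained in $X'$ and hence disjoint from $O$. So the ideal of $(X'\setminus O)\cap Y$ is a witness for $\overline B$.

For the remaining steps, note that by \eqref{frame}
\begin{equation}\label{stable}
\text{every $\kk$-stable $B$-submodule of $\cO(K)$ is $\dd$-stable.}
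\end{equation}

\smallskip
\noindent\emph{Step 2: the algebra $B_0$.} Put $Z_0=\ker\tau$ and $B_0=\cO(K/Z_0)$. The group $Z_0$ is $\Gamma'$-stable. It is central in $K$, since $\tau$ restricts to the adjoint representation on $\kk$. From $\dd_{zy}=\tau(z)\dd_y$ we get $B\subseteq B_0$.

The algebra $B_0$ is generated by the span $V$ of the matrix coefficients of $\tau$ and its dual. This space is stable under translations, hence under $\kk$. It is stable under $\Gamma'$ because $\tau(\alpha(y))=\alpha_*\tau(y)\alpha_*^{-1}$. By \eqref{stable}, $BV$ is an $\Omega$-stable finitely generated $B$-module generating $B_0$.

\smallskip
\noindent\emph{Step 3: the algebras $B_i$.} Let $Z_1$ be the diagonalisable part of the commutative group $Z_0$. Then $Z_0/Z_1$ is a vector group, on which $\Gamma'$ acts linearly.

The group $\Lambda=X^*(Z_1)$ is a quotient of $X^*(Z(K))$, so every element of $\Gamma'$ has only roots of unity as eigenvalues on $\Lambda\otimes\mathbb{C}$. A root of unity congruent to $1$ modulo $3$ equals $1$. So the kernel of the action of $\Gamma'$ on $\Lambda/3\Lambda$, a normal subgroup of finite index, acts on $\Lambda\otimes\mathbb{Q}$ by unipotent matrices. By Kolchin's theorem, $\Lambda$ has a finite chain of $\Gamma'$-stable subgroups such that $\Gamma'$ acts on each factor through a finite group. Dualising, we obtain $\Gamma'$-stable closed central subgroups
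\[ Z_0\supseteq Z_1\supseteq\dots\supseteq Z_s=1 \]
such that $\Gamma'$ acts locally finitely on each $\cO(Z_i/Z_{i+1})$. Put $B_i=\cO(K/Z_i)$.

For a finite dimensional $\Gamma'$-stable subcoalgebra $W\subseteq\cO(Z_i/Z_{i+1})$, set
\[ M_W:=\{f\in B_{i+1}:\text{ the function } z\mapsto f(zy)\text{ lies in $W$ for all }y\in K\}. \]
This is the module of sections of the vector bundle on $K/Z_i$ associated to $W$ and the principal bundle $K/Z_{i+1}\to K/Z_i$. So it is a finitely generated $B_i$-module. As $Z_i$ is central, $M_W$ is stable under translations and under $\Gamma'$. By \eqref{stable} it is $\Omega$-stable. Finally, the $M_W$ exhaust $B_{i+1}$, so one of them generates it.
\end{proof}

The Lie algebra $\dd$ will arise as follows. Let $K$ be possibly disconnected, and let $\g$ be a finite dimensional Lie algebra of vector fields on $K$. Suppose that for every $\xi\in\g$ and $y\in K$ there is $\xi^y\in\g$ with
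\begin{equation}\label{cocycle}
\xi(yy')=\xi(y)\,y'+y\,\xi^y(y')\qquad\text{for all }y'\in K.
\end{equation}
Here juxtaposition denotes translation of tangent vectors. Then the left translate of $\xi$ by $y^{-1}$ lies in $\kk+\xi^y$. So $\dd:=\kk+\g$ is stable under left translations, and differentiation shows that it is a Lie algebra. Left translation therefore identifies any component of $K$, together with the restriction of $\dd$, with $K^\circ$ and the restriction of $\dd$.

\subsection{Poisson Hopf algebras}\label{poisson}

\begin{proof}[Proof of Theorem~\ref{main4}]
In any affine Poisson algebra, Poisson locally closed implies Poisson primitive, which implies Poisson rational \cite[1.7, 1.10]{Oh}. So let $X\subseteq K$ be an irreducible Poisson subvariety whose function field has Poisson centre $k$.

The Poisson bivector $\Pi$ of $K$ satisfies $\Pi(yy')=\Pi(y)y'+y\Pi(y')$. Let $\g$ be the space of vector fields $\Pi^\sharp(\beta)$, for $\beta$ a right-invariant $1$-form. These are the dressing vector fields, and they form a Lie algebra \cite[\S2]{LW}. Left translates of right-invariant forms are right-invariant, so the formula for $\Pi(yy')$ gives \eqref{cocycle}.

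The right-invariant forms generate all $1$-forms. Hence $\g$ and the Hamiltonian vector fields span the same $\cO(K)$-module. So the Poisson ideals are the $\g$-ideals, and $k(X)^\g=k$. Translate the component containing $X$ to $K^\circ$ and apply Theorem~\ref{commutative} with $\Gamma_1=1$. The resulting witness lies in every nonzero Poisson prime of $\cO(X)$, as required.
\end{proof}

\section{The primitive spectrum and the Dixmier-Moeglin equivalence}

\subsection{The action on $K$}

Assume that $A=\cO(K)$ is affine and that $\dim\g<\infty$. For $\gamma\in\Gamma$, define the automorphism $\phi_\gamma$ of the variety $K$ by $\gamma\cdot a=a\circ\phi_\gamma$.

\begin{lemma}\label{action}
\begin{enumerate}
\item[(i)] The vector fields given by $\g$ satisfy \eqref{cocycle}.
\item[(ii)] For each $\gamma\in\Gamma$ and each component $K'$ of $K$, there is $\gamma'\in\Gamma$ with $\phi_\gamma(yy')=\phi_\gamma(y)\phi_{\gamma'}(y')$ for all $y\in K'$ and $y'\in K$. Each $\phi_\gamma$ restricts to a group automorphism of $K^\circ$.
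\item[(iii)] If $\GKdim H<\infty$, these automorphisms of $K^\circ$ are quasi-unipotent.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the identities
\[ (\lambda\otimes\id)\Delta=(\id\otimes\Delta)\lambda,\qquad(\id\otimes\lambda)\Delta=(\rho\otimes\id)\Delta. \]

(i) The first identity shows that $D:=\Delta(x_i)-x_i\otimes1$ lies in $A\otimes H$. Let $d\in H$ be obtained by evaluating the first factor of $D$ at $y\in K$. The second identity gives $\lambda(d)=\pi(d)\otimes1+1\otimes d$. So $\xi_i^y:=\pi(d)$ is primitive, and $[d,a]=\xi_i^y\cdot a$ for $a\in A$ by \eqref{commute}. Now evaluate the first factor of
\[ \Delta(\xi_i\cdot a)=[\Delta(x_i),\Delta(a)]=(\xi_i\cdot a_1)\otimes a_2+[D,\Delta(a)] \]
at $y$. The result is \eqref{cocycle}.

(ii) The coaction $\rho$ preserves $A_\gamma$ and is $A$-linear. So each fibre of the line bundle $A_\gamma$ is a one-dimensional $L$-comodule, given by an element of $\Gamma$. This element depends algebraically on the point, so it is constant on $K'$. Call it $\gamma'$, and let $e\in A$ be the idempotent of $K'$. The two identities give $(e\otimes1)\Delta(A_\gamma)\subseteq A_\gamma\otimes A_{\gamma'}$.

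For $h\in A_\gamma$, apply $\Delta$ to $(\gamma\cdot a)h=ha$ to obtain
\[ (e\otimes1)\,\Delta(\gamma\cdot a)\,\Delta(h)=(e\otimes1)\,(\gamma\cdot a_1\otimes\gamma'\cdot a_2)\,\Delta(h). \]
Since $1\in A_\gamma A_{\gamma^{-1}}$, we may cancel $\Delta(h)$. This proves the formula.

The adjoint action preserves the counit, so $\phi_\gamma(1)=1$. Taking $y=1$ shows that $\phi_{\gamma'}=\phi_\gamma$ when $K'=K^\circ$, which gives the last claim.

(iii) Put $Z=Z(K^\circ)$. Suppose that $\gamma$ has an eigenvalue on $X^*(Z)\otimes\mathbb{C}$ which is not a root of unity. By Kronecker's theorem, after replacing $\gamma$ by a power, it has an eigenvalue of modulus at least $2$. Choose $\chi\in X^*(Z)$ not killed by a corresponding eigenfunctional. Then the $2^N$ characters $\sum_{i<N}\epsilon_i\gamma^i\chi$, with $\epsilon_i\in\{0,1\}$, are distinct.

Let $a\in A$ restrict to $\chi$. Write $1=\sum u_jv_j$ with $u_j\in A_\gamma$ and $v_j\in A_{\gamma^{-1}}$, so that $\gamma\cdot b=\sum u_jbv_j$ for $b\in A$. Let $W$ be the span of $1$, $a$, the $u_j$ and the $v_j$. The $2^N$ elements
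\[ a^{\epsilon_0}\,\gamma\cdot\big(a^{\epsilon_1}\,\gamma\cdot(\cdots a^{\epsilon_{N-1}})\big) \]
lie in $W^{3N}$. They are linearly independent, since they restrict to distinct characters of $Z$. This contradicts $\GKdim H<\infty$.
\end{proof}

\subsection{The Dixmier-Moeglin equivalence}\label{dme}

\begin{proof}[Proof of Theorem~\ref{main1}]
By faithful flatness $A$ is noetherian, hence affine \cite{Mol}. Since $L$ is affine of finite GK dimension, $\dim\g<\infty$ and $\Gamma$ is finitely generated. By Gromov's theorem, $\Gamma$ is nilpotent-by-finite. In view of Lemma~\ref{structure}(iv), it remains to show that a rational prime $P$ is locally closed.

Put $S=H/P$, use bars for images in $S$, and let $\Omega=\g\cup\Gamma$ act on $\overline A$. By Lemma~\ref{structure}, $\mathfrak{a}S=S\mathfrak{a}$ for every $\Omega$-ideal $\mathfrak{a}$ of $\overline A$. So $\overline A$ is $\Omega$-prime. It is therefore the coordinate ring of a finite union $X_1\cup\dots\cup X_r$ of $\g$-stable irreducible subvarieties, permuted transitively by $\Gamma$.

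Let $\mathcal{C}$ be the set of regular elements of $\overline A$. For $c\in\mathcal{C}$ and $h\in\overline{A_\gamma}$ we have
\[ hc=(\gamma\cdot c)h,\qquad c^2x_i=(cx_i-\xi_i\cdot c)\,c,\qquad x_ic^2=c\,(x_ic+\xi_i\cdot c). \]
So $\mathcal{C}$ is an Ore set in $S$. Its elements are regular in $S$, since $S$ is prime noetherian. Put
\[ T:=\mathcal{C}^{-1}S\subseteq Q(S),\qquad F:=\mathcal{C}^{-1}\overline A=\prod_jk(X_j). \]

\smallskip
\noindent\emph{Step 1: $\overline A$ is $\Omega$-isolated.} The elements of $F^\Omega$ commute with $S$, so $F^\Omega=k$. Let $\Gamma_1$ be the stabiliser of $X_1$ in $\Gamma$, and put $\Omega_1=\g\cup\Gamma_1$. Then $k(X_1)^{\Omega_1}\cong F^\Omega=k$.

Let $X_1\subseteq y_0K^\circ$, and identify this component with $K^\circ$ by left translation. By Lemma~\ref{action}(i), $\g$ then acts by elements of the Lie algebra $\dd=(\kk+\g)|_{K^\circ}$. By Lemma~\ref{action}(ii), each $\gamma\in\Gamma_1$ acts as
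\[ y\longmapsto y_0^{-1}\phi_\gamma(y_0)\,\phi_{\gamma'}(y). \]
The group automorphism $\phi_{\gamma'}$ of $K^\circ$ normalises both $\kk$ and $\g$, and it is quasi-unipotent by Lemma~\ref{action}(iii). So Theorem~\ref{commutative} provides a witness for $\cO(X_1)$.

The $\Gamma$-translates of the zero set of this witness form a finite union of proper closed subsets of the $X_j$. By transitivity, this union contains the zero set of every nonzero $\Omega$-ideal of $\overline A$. Its ideal $J$ is therefore a witness for $\overline A$.

\smallskip
\noindent\emph{Step 2: $T$ is isolated.} An invertible $F$-module is free, so $F\overline{A_\gamma}=Fu_\gamma$ for some $u_\gamma\in T$. By Lemma~\ref{structure}, the $u_\gamma$ are units and $\cU:=\bigcup_\gamma F^\times u_\gamma$ is a group normalising $F$ and $\cL_F:=F\overline{\cL}$. The quotient $\cU/F^\times$ is a factor of $\Gamma$. As $T$ is prime, rational and generated by $\cL_F$ and $\cU$, Proposition~\ref{generic} gives a witness $J_T$ for $T$.

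\smallskip
\noindent\emph{Step 3: $S$ is isolated.} Let $I$ be a nonzero prime of $S$. If $I\cap\overline A\neq0$, then $I$ contains a power of $JS$, so it contains $JS$. Otherwise $TI$ is a nonzero prime of $T$ with $TI\cap S=I$, so $I\supseteq J_T\cap S$. In both cases $I$ contains the nonzero ideal $JS\cdot(J_T\cap S)$. Hence $P$ is locally closed.
\end{proof}

\subsection{The shape of the primitive spectrum}\label{shape}

\begin{proof}[Proof of Theorem~\ref{main2}]
Here $H=H_e$, so Lemma~\ref{structure}(iv) and Theorem~\ref{main1} apply. By the proof above, each primitive ideal $P$ has $P\cap A=I(X)$ for some $X\in\mathcal{X}$.

Fix $X\in\mathcal{X}$ and put $F=k(X)$. Let $T_X$ be the localisation of $H/I(X)H$ at the nonzero elements of $\cO(X)$. Its primes correspond to the primes $P$ of $H$ with $P\cap A=I(X)$. The ordered monomials in the $x_i$ form an $F$-basis of $T_X$.

Apply Lemma~\ref{control} to $T_X$ and $\cL_F=F+\sum Fx_i$. The Lie algebra $\cK$ is a central extension of $\ker(F\otimes\g\to\Der F)$ by $F$. Writing $c$ for the element $1\in\cK$, the PBW basis shows that $C=U_F(\cK)/\langle c-1\rangle$.

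Next apply Lemma~\ref{key} with $\Omega=\ad(\cL_F)$. In the notation of its proof, put $G_X=G$ and $\mathfrak{h}_X=\Phi(\cK)$. Since $\Phi$ is an exact symmetric tensor functor, $\Phi(C)=E_X$. Any two fibre functors become isomorphic over $\overline F$, which gives (i). The two lemmas together give (ii).

By Theorem~\ref{quoted}(i),(ii), part (iii) amounts to showing that $P$ is primitive exactly when the corresponding $\Omega$-prime of $C$ is $\Omega$-rational. If $P$ is primitive then it is rational, and Lemma~\ref{normal}(ii) applies. Conversely, an $\Omega$-rational ideal of $C$ is $\Omega$-isolated by Lemma~\ref{key}, so the corresponding prime of $T_X$ is isolated. Also $\cO(X)$ is $\g$-isolated by Theorem~\ref{commutative}. Step~3 of \S\ref{dme} now shows that $P$ is locally closed, hence primitive.
\end{proof}

\subsection{Pointed Hopf algebras}\label{pointed}

Let $H$ be any pointed Hopf algebra. For $g\in G(H)$, put
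\[ \mathcal{P}_g:=\{h\in H:\Delta(h)=h\otimes1+g\otimes h\},\qquad V_g:=\mathcal{P}_g/k(1-g). \]
We say that $H$ has \emph{finite rank} if $\sum_g\dim V_g<\infty$. Let $N$ be the normal subgroup of $G(H)$ generated by $\Sigma:=\{g:V_g\neq0\}$.

By \cite[Theorem~3.2]{Mo2}, the link-indecomposable component $H_{(1)}$ of $1$ is a Hopf subalgebra, stable under conjugation by $G(H)$, with group of grouplikes $N$. Moreover $H$ is a crossed product of $H_{(1)}$ by $G(H)/N$, and $k[G(H)/N]$ is a factor algebra of $H$.

\begin{proposition}\label{rank}
Let $H$ be a noetherian pointed Hopf algebra of finite rank, with $G:=G(H)$ polycyclic-by-finite.
\begin{enumerate}
\item[(i)] If $H$ satisfies the DME, then $G$ is nilpotent-by-finite.
\item[(ii)] $\GKdim H\leq\GKdim H_{(1)}+\GKdim kG$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $\Sigma$ is finite and stable under conjugation. So the centraliser $G_0$ of $N$ has finite index in $G$.

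(i) The DME passes to the factor algebra $k[G/N]$. The group algebra of a polycyclic-by-finite group satisfies the DME only if the group is nilpotent-by-finite \cite[Theorem~1.2]{BBS}. So $G_0/(G_0\cap N)$ is nilpotent-by-finite. Since $G_0\cap N$ is central in $G_0$, the same holds for $G_0$, and hence for $G$.

(ii) Let $\Sigma'\subseteq N$ be a finite union of conjugacy classes of $G$, and let $m\geq0$. Consider the sum of all subcoalgebras which lie in the $m$th term of the coradical filtration and whose grouplikes lie in $\Sigma'$. It has finitely many grouplikes and finite dimensional spaces of skew primitives, so it is finite dimensional. These subcoalgebras are stable under conjugation by $G$, and they exhaust $H_{(1)}$.

Hence every finite subset of $H$ lies in some $WY$, where $W\subseteq H_{(1)}$ is a finite dimensional $G$-stable subspace containing $1$, and $Y$ is the span of a finite subset of $G$ containing $1$. Since $(WY)^m=W^mY^m$, the inequality follows.
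\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
By Lemma~\ref{structure}(iv), $H$ is affine noetherian. The group $G(A)=X^*(K)$ is finitely generated abelian, and $G(H)/G(A)$ embeds in $\Gamma$. So $G(H)$ is polycyclic-by-finite.

We show that $H$ has finite rank. For $h\in\mathcal{P}_g$ we have
\[ \rho(h)=h\otimes1+g\otimes\pi(h),\qquad\lambda(h)=\pi(h)\otimes1+\pi(g)\otimes h. \]
Suppose first that $g\notin A$. Then $\pi(h)\in k(1-\pi(g))$, because $L$ is cocommutative. After subtracting a multiple of $1-g$ we may assume that $\pi(h)=0$. Then $h\in A$, so $g\otimes h\in A\otimes A$ and $h=0$. Thus $\Sigma\subseteq A$.

Now take $h_g\in\mathcal{P}_g$ for finitely many $g\in G(A)$, so that each $\pi(h_g)$ lies in $\g$. If $\sum\pi(h_g)=0$, then the formula for $\lambda$ gives $\sum h_g\in A$. The formula for $\rho$ then gives $\pi(h_g)=0$, and so $h_g\in A$, for each $g$. Hence $\sum_g\dim V_g$ is at most $\dim\g$ plus the corresponding sum for $A$.

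Since $A$ is pointed, $K$ is an extension of a diagonalisable group by a unipotent group $U$. The spaces $V_g$ for $A$ are the weight spaces of $\operatorname{Hom}(U,\mathbb{G}_a)$, which is finite dimensional. So $H$ has finite rank.

The implication $(1)\Rightarrow(2)$ is Theorem~\ref{main1}, and $(2)\Rightarrow(3)$ is Proposition~\ref{rank}(i). For $(3)\Rightarrow(1)$, note that $N\subseteq A$. So $\pi(H_{(1)})\subseteq U(\g)$, whence $H_{(1)}\subseteq H_e$. Now apply Lemma~\ref{structure}(iv) and Proposition~\ref{rank}(ii).
\end{proof}

\section{The Drinfeld double of the Jordan plane}\label{jordan}

\subsection{The primitive spectrum}

In this section we use the notation of \cite[\S2]{BS}. The algebra $\cD$, introduced in \cite{AP}, is generated by $A=k[x,u,g^{\pm1}]$ and elements $y,\zeta,v$, and $L=U(\mathfrak{sl}_2)$. We may take $y$, $\zeta$ and $v-u\zeta$ as the $x_i$. Among the relations is $[v,y]=yu-g\zeta$, and the commutators with $A$ are as follows.
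\[
\begin{array}{c|ccc}
 & x & u & g\\ \hline
{[y,-]} & -\tfrac12x^2 & g-1 & -xg\\
{[\zeta,-]} & x & -u & 0\\
{[v,-]} & 1-g+xu & -\tfrac12u^2 & gu
\end{array}
\]
By \cite[Lemma~2.1]{BS}, which is based on \cite{ADP}, the elements
\[ q=ux+2(1+g),\qquad s=xv+uy+(-\tfrac12ux+g-1)\zeta-2(g+1) \]
are normal and commute with each other and with $A$. The elements $z=q^2g^{-1}$, $\omega=qsg^{-1}$ and $\theta=s^2g^{-1}$ are central. Finally, $P_0=q\cD+s\cD$.

The three vector fields in the table kill $z$, and they have rank $2$ at every point other than the identity. So $\mathcal{X}$ consists of the identity and the irreducible surfaces $X_\mu=\{z=\mu\}$, for $\mu\in k$. On each surface $\cK=F+Fs$. Theorem~\ref{main2} therefore gives three cases.
\begin{itemize}
\item The identity contributes $\Prim U(\mathfrak{sl}_2)$.
\item If $\mu\neq0$, then $\cK=F+F\omega$. So $G_{X_\mu}=1$ and $E_{X_\mu}=k[\omega]$.
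\item On $X_0$, the element $s^2g^{-1}$ is invariant but $g$ is not a square in $F$. So $G_{X_0}=\{\pm1\}$ acts on $E_{X_0}=k[t]$ by $t\mapsto\pm t$, where $t^2=\theta$.
\end{itemize}
This recovers the parametrisation in \cite[Theorem~1.1]{BS}. The primitive ideal given by the fixed point $t=0$ contains $q$ and $s$, so $P_0\neq\cD$.

\subsection{The singular factor}

\begin{proof}[Proof of Theorem~\ref{main5}]
Put $R=k[u,x,(ux+2)^{-1}]=A/qA$. Modulo $P_0$ we have
\[ g=-1-\tfrac12ux,\qquad 2g\zeta=-(xv+uy+ux). \]
So $\cD/P_0$ is generated by the image of $R$ together with $y$ and $v$. These two elements induce on $R$ the derivations
\[ \partial_1=-\tfrac12x^2\partial_x-(2+\tfrac12ux)\partial_u,\qquad\partial_2=(2+\tfrac32ux)\partial_x-\tfrac12u^2\partial_u. \]
The determinant of their coefficient matrix is the unit $(ux+2)^2$, so they form an $R$-basis of $\Der R$. Evaluation on $x$ and $u$ shows that
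\[ [\partial_2,\partial_1]=\tfrac32u\,\partial_1+\tfrac12x\,\partial_2. \]
In $\cD/P_0$ we have $[v,y]=\tfrac32uy+\tfrac12xv-2$ and $[v,x]=2+\tfrac32ux$. So $y':=y+x$ satisfies
\[ [v,y']=\tfrac32u\,y'+\tfrac12x\,v. \]
The ring of differential operators on the smooth algebra $R$ is generated over $R$ by $\partial_1$ and $\partial_2$, subject only to their commutation relations with $R$ and with each other. Hence $\partial_1\mapsto y'$ and $\partial_2\mapsto v$ define a surjection from this ring onto $\cD/P_0$. The ring of differential operators is simple and $P_0\neq\cD$, so the surjection is an isomorphism.

This ring is the localisation of $A_2(k)$ at the powers of $ux+2$. Its global dimension is $\dim R=2$ by \cite[15.3.7]{MR}.
\end{proof}

\begin{remark}
Theorem~1.2(B) of \cite{BS}, in the arXiv version, needs amending, because the cone $z\theta=\omega^2$ has infinitely many non-principal height one primes. For example, take $\mathfrak{p}=\langle z+\omega,\,\omega+\theta\rangle$. Then $\mathfrak{p}\cD=(q+s)P_0$ is the product of the ideals $(q+s)\cD$ and $P_0$. It does not contain $q+s$, since $\cD$ is a domain and $P_0\neq\cD$. It does not contain $q$, by comparing degrees in $y,\zeta,v$. So $\mathfrak{p}\cD$ is not prime. This does not affect the list of primitive ideals or the DME for $\cD$, and we have not used that theorem.
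\end{remark}

\end{document}
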